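\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\title[From arbitrary colorings to maps]{From arbitrary colorings to maps:\\ six colors force unit arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the chromatic number of $\R^n$ is attained by a coloring that is locally constant on a dense open set. In the plane, such a coloring needs seven colors unless four colors meet at a point and the boundaries of two colors share an arc of a unit circle together with its center. Earlier results of this kind assumed a locally finite map with regular boundaries. We deduce that forbidding any set of distances of positive measure requires seven colors, with no assumption on the color classes.
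\end{abstract}

\maketitle

\section{Introduction}

Can the plane be split into six sets, none of which contains two points at distance 1? This is what remains of the Hadwiger--Nelson problem. Say that a set \emph{avoids} a distance if no two of its points are at that distance, and let $\chi(\R^n)$ be the least number of colors in a \emph{proper} coloring of $\R^n$, meaning one whose classes avoid distance 1. The classical bounds are $4 \le \chi(\R^2) \le 7$ (see \cite{soifer}). De Grey~\cite{degrey} raised the lower bound to 5 with a finite graph, and Heule and Przybocki~\cite{hp} recently found such a graph with 449 vertices. OpenAI~\cite{OAI} proved that $\chi(\R^2) \ge 6$ by first replacing an arbitrary coloring with a measurable one. The same replacement is possible in dimension three, by Koshelev, Kupavskii, and Voronov~\cite{kkv}, and in higher dimensions, by Davies~\cite{davies}, who conjectured that $\chi(\R^2) = 6$.

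A separate line of work concerns colorings that look like geographical maps. Woodall~\cite{woodall} and Townsend~\cite{townsend} showed that these need six colors, and Thomassen~\cite{thomassen} obtained seven under further restrictions. Voronov~\cite{voronov} proved that seven colors are needed when a whole interval of distances is forbidden. Sokolov and Voronov~\cite{sv} adapted his argument to polygonal maps, and to locally finite maps that have no unit circular arcs in their boundaries and whose vertices satisfy a degree condition. These topological arguments did not apply to $\chi(\R^2)$ itself, because a measurable color class need not contain any region at all.

Our first result connects the two lines of work. Let a \emph{$k$-map} of $\R^n$ be a family of disjoint open sets $O_1, \dots, O_k$, each avoiding distance 1, whose union is dense. We assume nothing about their boundaries or about the number of their components.

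\begin{theorem}\label{thm:maps}
For every $n \ge 2$, the chromatic number $\chi(\R^n)$ is the least $k$ for which $\R^n$ has a $k$-map. Every $k$-map extends to a proper $k$-coloring of $\R^n$.
\end{theorem}

Our second result carries the seven-color argument over to this generality.

\begin{theorem}\label{thm:six}
Suppose that $O_1, \dots, O_6$ is a 6-map of the plane. Then both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some point lies in the closures of four of the sets $O_i$.
\item For some $i \ne j$, the set $\partial O_i \cap \partial O_j$ contains an arc of positive length of a unit circle, together with the center of that circle.
\end{enumerate}
\end{theorem}

Thus, either $\chi(\R^2) = 7$, or the plane has a 6-map and every 6-map exhibits both coincidences. Compared with \cite{sv}, we do not assume local finiteness, and either a condition on vertices or a condition on arcs suffices on its own. The proofs also show that the interval in Voronov's theorem can be replaced by any set of positive measure, even a nowhere dense one.

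\begin{theorem}\label{thm:distances}
Let $D \subset (0,\infty)$ be a measurable set of positive measure. Every coloring of the plane with six colors has two points of the same color whose distance lies in $D$.
\end{theorem}

This is sharp, since the hexagonal 7-coloring avoids every distance in $(1, \sqrt{7}/2)$.

We do not prove that $\chi(\R^2) = 7$: maps with both coincidences remain to be excluded. Any argument excluding them must be delicate, since six colors can cover more than $99.98\%$ of the plane~\cite{pritikin, parts}. Theorem~\ref{thm:maps} relies on the recent preprints \cite{OAI, kkv, davies}, through Theorem~\ref{thm:transfer} below. Theorems~\ref{thm:six} and~\ref{thm:distances} are independent of them.

\section{Constructing a map}

Starting from a measurable coloring, we show that every ball contains a smaller ball that can be added to one of the color classes. Repeating this operation produces a map.

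\subsection{Measurable colorings}

Let $n \ge 2$, and let $\sigma$ be normalized surface measure on the unit sphere of $\R^n$. For measurable sets $X, Y$ and $r > 0$, put
\[
\mu_r(X,Y) = \int_X \sigma\{u : x + ru \in Y\}\, dx.
\]
This quantity is symmetric and ignores null sets. We use the following standard fact (density points were introduced to this problem by Falconer~\cite{falconer}):
\begin{equation}\label{eq:density}
\text{if $X$ and $Y$ have density points at distance $r$, then } \mu_r(X,Y) > 0.
\end{equation}
Indeed, if these points are $x$ and $x + ru_0$, then $X \cap (Y - ru)$ has positive measure for $u = u_0$, and hence for all $u$ near $u_0$.

We take the next statement from \cite[Theorem~1.3]{OAI} for $n = 2$, from \cite[Theorem~1.1]{kkv} for $n = 3$, and from \cite[Theorem~1.1]{davies} for $n \ge 4$.

\begin{theorem}\label{thm:transfer}
If $\R^n$ has a proper $k$-coloring, then it is covered by measurable sets $A_1, \dots, A_k$ with $\mu_1(A_i, A_i) = 0$ for all $i$.
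\end{theorem}

Our contribution is the passage from measurable sets to open sets.

\begin{proposition}\label{prop:open}
Let $D$ be a nonempty subset of a compact interval in $(0,\infty)$. Suppose that measurable sets $A_1, \dots, A_k$ cover almost all of $\R^n$ and satisfy $\mu_r(A_i, A_i) = 0$ for all $i$ and all $r \in D$. Then there are $k$ disjoint open sets with dense union, each avoiding every distance in $D$.
\end{proposition}

An open set that avoids a dense subset of $D$ avoids $D$, so we may assume that $D$ is countable. Replace each $A_i$ by its set of density points. The sets are now Borel, they still cover almost everything, and they avoid $D$ by \eqref{eq:density}.

\subsection{Finding a free ball}

\begin{lemma}\label{lem:ball}
Every open ball $\Omega$ contains an open ball $\Omega'$ such that, for some $i$, no distance between $\Omega'$ and $A_i$ lies in $D$.
\end{lemma}

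\begin{proof}
Define the set of colors \emph{blocked} at $y$ by
\[
B(y) = \bigl\{ i : \sigma\{u : y + ru \in A_i\} > 0 \text{ for some } r \in D \bigr\}.
\]
Applying \eqref{eq:density} to $\{y : i \notin B(y)\}$ and $A_i$ shows that, for almost every $y$,
\begin{equation}\label{eq:blocked}
\text{if } |y - z| \in D \text{ for some } z \in A_i, \text{ then } i \in B(y).
\end{equation}
Choose a set $B$ of colors, maximal under inclusion, such that $X = \{y \in \Omega : B(y) \supseteq B\}$ has positive measure. Color $j$ is not blocked at any point of $A_j$, so there is a color $i \notin B$.

Fix a unit vector $w$. Let $A_j^*$ consist of those $z \in A_j$ for which $\{t \in \R : z + tw \in A_j\}$ has density 1 at $0$. Then $A_j \setminus A_j^*$ is null. By Fubini's theorem, we can choose $x \in X$ such that every sphere with center $x$ and radius in $D$ meets each $A_j \setminus A_j^*$ in a set of surface measure zero. We claim that a small ball about $x$ works for the color $i$.

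Otherwise, there are convergent sequences $z^{(m)} \to z$ and $r_m \to r$ with $z^{(m)} \in A_i$, $r_m \in D$, and $x = z + ru_0$ for a unit vector $u_0$. Take a unit vector $\tau \perp u_0$ and put $u(t) = u_0 \cos t + \tau \sin t$. Each $j \in B$ is blocked at $x$, so there is $z_j \in A_j^*$ such that $|x - z_j| \in D$ and $x - z_j$ is orthogonal to neither $w$ nor $\tau$. The implicit function theorem gives a smooth function $f_j$ near $x$ with
\[
f_j(x) = 0, \qquad |y - z_j - f_j(y) w| = |x - z_j|, \qquad \nabla f_j(x) \cdot \tau = \frac{(x - z_j) \cdot \tau}{(x - z_j) \cdot w} \ne 0.
\]
Let $F$ be the set of $y \in \Omega$ in a common domain of these functions such that $z_j + f_j(y) w \in A_j$ for all $j \in B$. By \eqref{eq:blocked}, almost every $y \in F$ has $B(y) \supseteq B$.

There are constants $c, C > 0$ with the following property. For every small $\delta > 0$, every curve $\gamma \colon [-\delta, \delta] \to \R^n$ sufficiently $C^1$-close to $t \mapsto z + ru(t)$ satisfies $|(f_j \circ \gamma)'| \ge c$ and $|f_j \circ \gamma| \le C\delta$ for all $j \in B$. For such a curve,
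\[
\bigl| \{ t : \gamma(t) \notin F \} \bigr| \le \frac{1}{c} \sum_{j \in B} \bigl| \{ s \in [-C\delta, C\delta] : z_j + sw \notin A_j \} \bigr|.
\]
The right side is $o(\delta)$ because $z_j \in A_j^*$. Fix $\delta$ so that it is less than $\delta$, and then fix a sufficiently large $m$. The estimate applies to $\gamma(t) = z' + r_m\, g u(t)$ for every point $z'$ near $z^{(m)}$ and every rotation $g$ near the identity. Averaging over $g$ gives $\sigma\{u : z' + r_m u \in F\} > 0$ for all $z'$ near $z^{(m)}$. Since $z^{(m)}$ is a density point of $A_i$, we get $\mu_{r_m}(A_i, F) > 0$. By symmetry, $i$ is blocked on a subset of $F$ of positive measure. This contradicts the maximality of $B$.
\end{proof}

\subsection{Growing the map}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Process the balls of a countable base in turn. Given $\Omega$, take $\Omega'$ and $i$ from Lemma~\ref{lem:ball}, and shrink $\Omega'$ to have diameter less than $\inf D$. Then $A_i \cup \Omega'$ avoids $D$. Replace $A_i$ by the set of density points of this union, which retains every ball previously added to color $i$.

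Let $V_i$ be the union of all balls ever added to color $i$. These open sets avoid $D$ and have dense union. The same is true of the disjoint open sets $V_i \setminus \bigcup_{j < i} \overline{V_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Theorem~\ref{thm:transfer} and Proposition~\ref{prop:open} turn a proper $k$-coloring into a $k$-map. The converse is a completion argument, as in \cite{kkv}. Given a $k$-map and a finite set $F$, there are arbitrarily small vectors $v$ such that $F + v$ lies in the dense open set $\bigcup_i O_i$. Giving $y \in F$ the color of $y + v$ yields a proper coloring of $F$, which agrees with the map when $v$ is small. By compactness, the map extends to a proper coloring of $\R^n$.
\end{proof}

\section{Constraining 6-maps}

We now prove Theorem~\ref{thm:six}. The combinatorial plan comes from Voronov~\cite{voronov} (see also \cite{sv}): the unit circle about a point where three colors meet winds through the other three colors, and following boundaries inward from this circle produces too many kinds of meeting points. Here we must carry out the plan when boundaries are arbitrary closed sets and may lie at distance exactly 1 from each other. We prove part (a) in Sections~\ref{sec:reduction}--\ref{sec:counting} and deduce part (b) in Section~\ref{sec:arc}.

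\subsection{Covers}

Write $S(x)$ for the unit circle about $x$. A set \emph{crosses} a circle if it has points strictly inside and strictly outside the circle. Let a \emph{cover} consist of closed sets $C_1, \dots, C_6$ with union $\R^2$, together with open sets $G_i$ that avoid distance 1 and satisfy $C_i \subseteq \overline{G_i}$. A 6-map gives a cover with $G_i = O_i$ and $C_i = \overline{O_i}$.

The \emph{palette} of $x$ is $R(x) = \{i : x \in C_i\}$. All points near $x$ have palettes contained in $R(x)$. If $|R(x)| = 3$, we call $x$ a \emph{triple point} of \emph{type} $R(x)$. We call any point $x$ \emph{good} if
\[
S(x) \subseteq \bigcup_{i \notin R(x)} C_i,
\]
and \emph{bad} otherwise. The following observations are familiar for maps; compare \cite[Proposition~1]{sv}.

\begin{lemma}\label{lem:cross}
Let $K, L \subseteq C_i$ be connected.
\begin{enumerate}[label=\textup{(\roman*)}]
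\item If $y \in G_i$, then $S(y)$ misses $C_i$.
\item If $y \in \overline{G_i}$, and in particular if $y \in C_i$, then $K$ does not cross $S(y)$.
\item The distances between $K$ and $L$ are all at most 1 or all at least 1. In particular, $K$ has diameter at most 1.
\end{enumerate}
\end{lemma}

\begin{proof}
A unit segment from $G_i$ to $\overline{G_i}$ can be translated to have both ends in $G_i$, which proves (i). If $K$ crosses $S(y)$, then it meets $S(y')$ for all $y'$ near $y$, so (ii) follows.

For (iii), suppose that $|k_1 - l_1| < 1 < |k_2 - l_2|$ with $k_1, k_2 \in K$ and $l_1, l_2 \in L$. By (ii), neither set is a singleton, so neither has isolated points. If $k \in K$ is near $k_1$ and $l \in L$ is near $l_2$, then (ii) gives both $|k - l| \le 1$ and $|k - l| \ge 1$. There are infinitely many choices of each, whereas two unit circles share at most two points.
\end{proof}

\begin{lemma}\label{lem:two}
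If $|u - v| = 1$ and $R(u), R(v) \subseteq \{i,j\}$, where $i \ne j$, then $u$ is an interior point of exactly one of $C_i$ and $C_j$.
\end{lemma}

\begin{proof}
Choose an open disk $N$ about $v$ that is covered by $C_i \cup C_j$. Suppose that a connected subset of $C_i \cap C_j$ contains distinct points $a, b$ close to $u$. Then $S(a)$ meets $N$. Slightly moving a point of $(S(a) \cap N) \setminus S(b)$, we find $y \in N$ such that $\{a,b\}$ crosses $S(y)$. This contradicts Lemma~\ref{lem:cross}.

Hence, $C_i \cap C_j$ is totally disconnected in a small disk about $u$. A closed totally disconnected set has dense connected complement in a disk. This complement lies in $C_i \setminus C_j$ or in $C_j \setminus C_i$, as required.
\end{proof}

We will slide unit segments along pairs of circles. For $|x - x'| \in \{0\} \cup (1,2]$, put
\[
M(x,x') = \{ (u,v) \in S(x) \times S(x') : |u - v| = 1 \}.
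\]
The function $|u - v|^2$ on $S(x) \times S(x')$ has no critical point in this set, since at such a point $x, u, v, x'$ would be collinear and $|x - x'|$ would be 1 or 3. Thus, $M(x,x')$ is a smooth curve, and its arcs persist when $x$ and $x'$ are perturbed. Neither coordinate is constant on an arc of $M(x,x')$, because $|x - x'| \ne 1$.

\begin{lemma}\label{lem:swap}
Let $(u,v) \in M(x,x')$ and $i \ne j$. Suppose that $R(u) \subseteq \{i,j,a\}$ and $R(v) \subseteq \{i,j,b\}$, where $a \in R(x)$ and $b \in R(x')$. Then one of $C_i$ and $C_j$ contains the first coordinate of every pair of $M(x,x')$ near $(u,v)$.
\end{lemma}

\begin{proof}
Take a short closed arc of $M(x,x')$ about $(u,v)$ on which the two palette inclusions hold. If the conclusion fails, the first coordinate lies outside $C_i$ somewhere on this arc and outside $C_j$ somewhere else. Move $x$ slightly into $G_a$ and $x'$ slightly into $G_b$. The perturbed arc retains these properties, and by Lemma~\ref{lem:cross}(i), both of its coordinates now have palettes in $\{i,j\}$. By Lemma~\ref{lem:two} and connectedness, its first coordinate stays in one of $C_i$ and $C_j$, a contradiction.
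\end{proof}

\subsection{Reduction}\label{sec:reduction}

Bad points are the source of the arcs in Theorem~\ref{thm:six}.

\begin{lemma}\label{lem:bad}
In the cover given by a 6-map, let $y$ be bad. Then $S(y)$ contains an arc on which the palette is a constant set $P \subseteq R(y)$ with $|P| \ge 2$.
\end{lemma}

\begin{proof}
Among the points of $S(y)$ with palette in $R(y)$, choose one whose palette $P$ is minimal. The palette is constant near this point on $S(y)$. If $P = \{i\}$, then a small disk about the point lies in $C_i$ and crosses $S(y)$, contrary to Lemma~\ref{lem:cross}.
\end{proof}

Call a cover \emph{reduced} if every palette has at most three colors and every triple point is good.

\begin{lemma}\label{lem:reduce}
If some 6-map has no palette of four or more colors, then a reduced cover exists.
\end{lemma}

\begin{proof}
Let $y$ be a bad triple point, and let $J$ be an arc with palette $P(y)$ as in Lemma~\ref{lem:bad}. If a unit vector $\tau$ is perpendicular to the radius through an interior point of $J$, then $J$ crosses $S(y + s\tau)$ for all small $s \ne 0$. Thus, $y + s\tau$ has no color in $P(y)$. It follows that $|P(y)| = 2$ and that the remaining color $i(y)$ of $R(y)$ contains two nonparallel segments centered at $y$. Their union crosses every unit circle through $y$. Hence, $i(y)$ is absent from $S(y)$, and it is the only color of $R(y)$ with this property.

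Choose $\rho_y > 0$ so that every $w$ in the open disk $B(y, 4\rho_y)$ has the following properties: $R(w) \subseteq R(y)$, the circle $S(w)$ misses $C_{i(y)}$, and some point of $S(w)$ has palette contained in $P(y)$. For a map, interior points of $C_i$ have palette $\{i\}$, so Lemma~\ref{lem:two} rules out $R(w) = P(y)$. Therefore,
\begin{equation}\label{eq:near}
\text{if } w \in B(y, 4\rho_y) \text{ and } R(w) \supseteq P(y), \text{ then $w$ is a bad triple point and } i(w) = i(y).
\end{equation}
In particular, if $B(y, 2\rho_y)$ meets $B(y', 2\rho_{y'})$, then $i(y) = i(y')$.

Let $W_i$ be the union of the disks $B(y, \rho_y)$ with $i(y) = i$. These open sets are disjoint. Define
\[
G_i' = O_i \cup W_i, \qquad C_i' = \overline{W_i} \cup \Bigl( C_i \setminus \bigcup_{j \ne i} W_j \Bigr),
\]
and write $R'$ for the new palettes. There is no unit distance between $W_i$ and $C_i$. There is none within $W_i$ either. Indeed, suppose that $w \in B(y, \rho_y)$ and $w' \in B(y', \rho_{y'})$ are at distance 1, where $i(y) = i(y') = i$ and $\rho_y \ge \rho_{y'}$. Then $w + y' - w' \in B(y, 2\rho_y)$ is at distance 1 from $y' \in C_i$, a contradiction. So we have a cover.

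If $x \in \overline{W_i} \setminus C_i$, then $x \in B(y, 2\rho_y)$ for some $y$ with $i(y) = i$, since the centers of the disks lie in the closed set $C_i$. This can happen for only one $i$, and \eqref{eq:near} gives $R(x) \subsetneq P(y)$, so $|R'(x)| \le 2$. All other points satisfy $R'(x) \subseteq R(x)$, and points of $W_i$ have $R'(x) = \{i\}$. Hence, the new palettes have at most three colors, and each new triple point $x$ was a good triple point of the same type. It is still good: a point of $S(x)$ loses colors only if it lies in some $W_i$, and in that case $i \notin R(x)$.
\end{proof}

Part (a) of Theorem~\ref{thm:six} now follows from the next statement.

\begin{proposition}\label{prop:core}
There is no reduced cover.
\end{proposition}

Until its proof is complete, we fix a reduced cover. We abbreviate a type $\{1,2,3\}$ to $123$.

\begin{lemma}\label{lem:complement}
Triple points of complementary types are at distance at least 2.
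\end{lemma}

\begin{proof}
Otherwise, the circles about two such points $x, x'$ meet transversally at some $z$. Since $|R(z)| \le 3$, we may assume that $R(z)$ contains at most one color of $R(x')$. As $x$ is good, $S(x)$ is covered by the colors of $R(x')$. So one of these colors contains an arc of $S(x)$ about $z$. This arc crosses $S(x')$, contrary to Lemma~\ref{lem:cross}.
\end{proof}

\subsection{Winding}

\subsubsection{Heights.}
Let $x$ have type $123$, identify $\R^2$ with the complex plane, and put $\Gamma(\theta) = x + e^{i\theta}$. By goodness and Lemma~\ref{lem:complement}, each $\Gamma(\theta)$ has one or two of the colors $4, 5, 6$. Regard these colors as residues modulo 3. Lifting them along the circle, we obtain for each $\theta \in \R$ a set $H(\theta)$ of one or two consecutive integers, the \emph{heights}, which represent these colors and satisfy $H(\theta') \subseteq H(\theta)$ for $\theta'$ near $\theta$. The lift is unique up to adding a multiple of 3. Thus,
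\[
H(\theta + 2\pi) = H(\theta) + 3w
\]
for an integer $w$.

Let $x'$ also have type $123$, with $|x - x'| \in \{0\} \cup (1,2]$. Call a pair in $M(x,x')$ \emph{generic} if its points share none of the colors $4, 5, 6$. Along a path $(u(t), v(t))$ that traverses an arc of $M(x,x')$, choose lifts $H$ and $H'$ for the two coordinates. At a generic pair, the difference set $H'(v) - H(u)$ consists of consecutive integers, none divisible by 3. It therefore lies in a unique \emph{block} $\{3m+1, 3m+2\}$.

\begin{lemma}\label{lem:block}
Generic pairs are open and dense in $M(x,x')$, and the block is the same at all generic pairs of the path.
\end{lemma}

\begin{proof}
Openness is clear. If density fails, then both coordinates lie in one $C_i$ along some arc of $M(x,x')$. By Lemma~\ref{lem:cross}, $S(v)$ is tangent to $S(x)$ throughout a subarc, so $|v - x| \in \{0,2\}$ there. Only finitely many $v \in S(x')$ satisfy this, and $v$ is not constant on a subarc, a contradiction.

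It remains to show that only one block occurs near each pair $(u,v)$. The set $H'(v) - H(u)$ has at most three elements and contains all nearby difference sets. If two blocks occur arbitrarily near $(u,v)$, then $H(u) = \{n, n+1\}$ and $H'(v) = H(u) + 3m$ for some $n$ and $m$. Moreover, the first coordinate has height set $\{n\}$ at nearby generic pairs of one block and $\{n+1\}$ at those of the other. Each of $u$ and $v$ has at most one further color, which belongs to $\{1,2,3\}$. This contradicts Lemma~\ref{lem:swap}.
\end{proof}

\subsubsection{Two circles.}
The block cannot survive the reversal of a segment, which restricts the distance between points of the same type.

\begin{lemma}\label{lem:same}
The distance between triple points of the same type does not lie in $[1,2]$.
\end{lemma}

\begin{proof}
Let $x, x'$ have type $123$. Goodness excludes distance 1, so suppose that $1 < |x - x'| \le 2$. On $M(x,x')$, the second coordinate ranges over the proper closed arc $\{v \in S(x') : |v - x| \le 2\}$. Each interior point of this arc has two partners $u$, which merge at the endpoints. Hence, $M(x,x')$ is connected. Similarly, the first coordinate ranges over a proper closed arc of $S(x)$. Fix $z \in S(x) \cap S(x')$, and choose lifts $H, H'$ on neighborhoods of these two arcs with $H(z) = H'(z)$. By Lemma~\ref{lem:block}, all generic pairs of $M(x,x')$ have the same block $B$.

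Let $\rho$ be the rotation by $\pi/3$ about $x'$. The arc from $\rho^{-1}z$ through $z$ to $\rho z$ is within distance 1 of $z$, so it lies in the domain of $H'$. Let $B'$ be the block of the generic pairs $(v, \rho v)$ along this arc and just beyond it.

Choose a generic pair $(u,v) \in M(x,x')$ near $(z, \rho z)$ such that $(\rho^{-1}v, v)$ is also generic. Both $H(u)$ and $H'(\rho^{-1}v)$ lie in $H(z)$. Their union is thus a set of consecutive integers sharing no residue with $H'(v)$, which gives $B = B'$. The same argument near $(z, \rho^{-1}z)$ gives $B = -B'$. But no block equals its negative.
\end{proof}

\subsubsection{One circle.}
Return to a single point $x$ of type $123$, and let $\{3m+1, 3m+2\}$ be the block containing $H(\theta + \pi/3) - H(\theta)$ at generic pairs. Reflecting the plane if necessary, assume that $m \ge 0$. Call an angle $\theta$ \emph{generic} if all six sides of the inscribed regular hexagon through $\Gamma(\theta)$ are generic pairs. Such angles are open and dense.

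\begin{lemma}\label{lem:winding}
We have $w \ge 3m + 3$.
\end{lemma}

\begin{proof}
Adding the increments around a generic hexagon gives $w \ge 6m + 2$. So we need only exclude $m = 0$, $w = 2$. In that case, all six increments equal 1, whichever heights are selected. At generic angles, $H(\theta)$ is therefore a singleton $\{h(\theta)\}$, and $h(\theta + \pi/3) = h(\theta) + 1$.

Take a maximal open interval on whose generic angles $h$ is constant, and let $\theta_0$ be its right endpoint. Then $H(\theta_0) = \{n, n+1\}$ for some $n$. One of these values is taken at all generic angles just to the left of $\theta_0$, and the other at generic angles arbitrarily close on the right. Rename the colors cyclically so that $n$ represents 4. The points $y_j = \Gamma(\theta_0 + j\pi/3)$ have heights $\{n+j, n+j+1\}$.

For $\alpha, \beta$ near $\theta_0$, the point
\[
y(\alpha, \beta) = \Gamma(\alpha + \pi/3) + \Gamma(\beta - \pi/3) - x
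\]
is near $y_0$, and its unit circle meets $S(x)$ transversally at $\Gamma(\alpha + \pi/3)$ and $\Gamma(\beta - \pi/3)$. Suppose that $\alpha, \beta$ are generic with $h(\alpha) = n$ and $h(\beta) = n+1$. Near these two intersections, $S(x)$ lies in $C_5$ and $C_4$, respectively. By Lemma~\ref{lem:cross}, $y(\alpha, \beta)$ has neither color. Hence, $y_0$ has a third color $a_0 \in \{1,2,3\}$, and $y(\alpha, \beta) \in C_{a_0}$. Let one of $\alpha, \beta$ range to the left of $\theta_0$ while the other tends to $\theta_0$. We find that $C_{a_0}$ contains a short arc of $S(y_1)$ or $S(y_{-1})$ starting at $y_0$.

The same reasoning applies after each rotation by $\pi/3$. So each $y_j$ has a third color $a_j \in \{1,2,3\}$, and $C_{a_j}$ contains the corresponding rotated arc. The other endpoints of these six arcs are all strictly inside $S(x)$ or all strictly outside it.

By Lemma~\ref{lem:same}, $a_j \ne a_{j+3}$. Also, $a_0 \ne a_1$. Otherwise, $R(y_1) \setminus R(y_0) = \{6\}$, so goodness of $y_0$ puts an arc of $S(y_0)$ about $y_1$ in $C_6$; this arc crosses $S(y_2)$, although $y_2 \in C_6$. Likewise, $a_j \ne a_{j+1}$ for every $j$. Thus, the even and odd indices use disjoint sets of colors from $\{1,2,3\}$, and we may assume that $a_0 = a_2 = a_4 = 1$.

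Choose $\tilde{x} \in G_1 \setminus \{x\}$ very close to $x$. One of $y_0, y_2, y_4$ is strictly inside $S(\tilde{x})$, and another is strictly outside. The other endpoints of their arcs remain on a common side. So one of these arcs crosses $S(\tilde{x})$, contrary to Lemma~\ref{lem:cross}.
\end{proof}

\subsection{Counting triple points}\label{sec:counting}

We use a standard separation property of compact metric spaces: if no component meets both of two closed sets, then some closed and open subset contains the first and misses the second.

\begin{lemma}\label{lem:nine}
If $x$ has type $123$, then the closed unit disk about $x$ contains triple points of all nine types with exactly one color from $\{1,2,3\}$.
\end{lemma}

\begin{proof}
Keep the notation above. By symmetry, it suffices to find the types $145$, $245$, and $345$. Let $E$ be the intersection of $C_4 \cap C_5$ with the closed disk, and let $k$ be any integer representing color 4.

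The heights tend to $\pm\infty$ with $\theta$. Let $\gamma_k$ be the first angle with height $k+2$, and let $\alpha_k$ be the last earlier angle with height $k-1$. Both corresponding points have color 6, and $H \subseteq \{k, k+1\}$ on $(\alpha_k, \gamma_k)$. Let $\beta_k$ be the greatest angle such that $k \in H$ throughout $[\alpha_k, \beta_k]$. Then $\alpha_k < \beta_k < \gamma_k$, and there are open intervals arbitrarily near $\beta_k$ on which $H = \{k+1\}$. In particular, $\Gamma(\beta_k) \in E$.

We claim that, for some $\theta_k \in [\beta_k, \gamma_k)$, the point $\Gamma(\theta_k)$ belongs to a component of $E$ containing a triple point. Suppose not, and let $K$ be a component meeting $\Gamma([\beta_k, \gamma_k])$. Any two points of $K \cap S(x)$ are at distance at most 1. Rotate the short open arc between them by $\pi/3$. The unit circle about each point of the rotated arc is crossed by $K$, so the rotated arc misses $C_4 \cup C_5$ and lies in $C_6$. By Lemma~\ref{lem:cross} again, the original arc misses $C_6$. Consequently, $K \cap S(x) \subseteq \Gamma((\alpha_k, \gamma_k))$.

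The separation property now gives a set $X$, closed and open in $E$, that contains $E \cap \Gamma([\beta_k, \gamma_k])$, has no triple points, and meets $S(x)$ only in $\Gamma((\alpha_k, \gamma_k))$. Choose $\varepsilon > 0$ less than the distances from $X$ to $E \setminus X$, to the other four colors, and to $S(x) \setminus \Gamma((\alpha_k, \gamma_k))$. Define a continuous map $g$ from the closed disk to $\R/\Z$ by
\[
g(y) =
\begin{cases}
\frac12 - \frac{1}{2\varepsilon} \dist(y,X) & \text{if } \dist(y,X) < \varepsilon \text{ and } y \in C_4, \\
\frac12 + \frac{1}{2\varepsilon} \dist(y,X) & \text{if } \dist(y,X) < \varepsilon \text{ and } y \in C_5, \\
0 & \text{otherwise.}
\end{cases}
\]
On $[\alpha_k, \gamma_k]$, the map $g \circ \Gamma$ has the continuous real lift
\[
\frac12 \pm \frac{\min\{\dist(\Gamma(\theta), X), \varepsilon\}}{2\varepsilon},
\]
where the sign is negative when $\Gamma(\theta) \in C_4$ and positive otherwise. Indeed, the sign is locally constant away from $X$. This lift runs from 0 to 1, and $g$ vanishes on the rest of $S(x)$. So $g$ has degree 1 on the boundary of the disk, which is impossible. This proves the claim.

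Before $\gamma_k$, all heights are at most $k+1$. Hence, at generic angles before $\gamma_k + \pi/3$, all heights are at most $k + 3m + 3$. If $l \ge k + 3m + 3$ also represents color 4, it follows that
\[
\theta_l \ge \beta_l \ge \gamma_k + \pi/3 > \theta_k + \pi/3.
\]
We may take $\theta_{k+3w} = \theta_k + 2\pi$, and $3w \ge 9m + 9$ by Lemma~\ref{lem:winding}. The points with angles $\theta_k$, $\theta_{k+3m+3}$, and $\theta_{k+6m+6}$ therefore have pairwise distances greater than 1. Choose a triple point in the component of $E$ through each. By Lemma~\ref{lem:cross}(iii), the distances between the chosen points lie in $[1,2]$. Their types are distinct by Lemma~\ref{lem:same}, and none is $456$ by Lemma~\ref{lem:complement}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We first show that all triple points in one component of $C_i \cap C_j$ have the same type. Suppose instead that a component $K$ of $C_1 \cap C_2$ contains $x$ of type $123$ and $q$ of type $124$. Then $|x - q| \le 1$. Lemma~\ref{lem:nine} gives a point $p$ of type $356$ with $|x - p| \le 1$. By Lemma~\ref{lem:complement}, $|p - q| = 2$, so $S(p)$ and $S(q)$ are externally tangent at $x$. A point $y \ne x$ of $S(p)$ near $x$ satisfies $|y - x| < 1 < |y - q|$. Thus, $K$ crosses $S(y)$, and $y \notin C_1 \cup C_2$. Also, $y \notin C_4$ because $x \notin C_4$. This contradicts the goodness of $p$.

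Consider a square of side 3. A path of points with singleton palettes stays in one color, so it cannot join the left side to the right side. By planar duality, there is a compact connected set $L$ joining the top to the bottom on which every palette has at least two colors.

By the first paragraph and the separation property, each $L \cap C_i \cap C_j$ splits into disjoint closed sets $L_{ij}^k$, for $k \notin \{i,j\}$, such that all triple points of $L_{ij}^k$ have type $ijk$. As $\{i,j,k\}$ ranges over all types, the closed sets $L_{ij}^k \cup L_{ik}^j \cup L_{jk}^i$ partition $L$. Since $L$ is connected, it equals one of them, so only three colors occur on $L$.

If $L$ had no triple point, it would lie in a single $C_i \cap C_j$ and have diameter at most 1. So $L$ contains a triple point $x$, and all palettes on $L$ are contained in $R(x)$. But $L$ has diameter at least 3, so it meets $S(x)$. This contradicts the goodness of $x$, proving the proposition and Theorem~\ref{thm:six}(a).
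\end{proof}

\subsection{Finding the arc}\label{sec:arc}

Consider the cover given by a 6-map. By Lemma~\ref{lem:bad}, part (b) holds if some point is bad. We therefore assume that every point is good and seek a contradiction.

No circle $S(x)$ lies in one color, so palettes have at most four colors. Call $x$ a \emph{quadruple point} if $|R(x)| = 4$, and let $Q(x)$ be the complementary pair, which covers $S(x)$. By part (a), quadruple points exist. A \emph{transition} of $S(x)$ is a point of this circle having both colors of $Q(x)$.

\subsubsection{Transitions.}
Suppose that $Q(x) = \{5,6\}$, and let $I_5, I_6$ be the interiors of these colors relative to $S(x)$. By Lemma~\ref{lem:cross}, the rotations by $\pm\pi/3$ map $I_5$ into $S(x) \setminus C_5 \subseteq I_6$, and symmetrically for $I_6$. Hence, they exchange $I_5 = S(x) \setminus C_6$ and $I_6 = S(x) \setminus C_5$. The transitions therefore form a nonempty union of regular hexagons, and both $I_5$ and $I_6$ accumulate at each transition.

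If $x, y$ are quadruple points with $Q(x) \cap Q(y) = \emptyset$, then
\begin{equation}\label{eq:transition}
\text{every transversal intersection of $S(x)$ and $S(y)$ is a transition of both.}
\end{equation}
Otherwise, one of the circles would have a monochromatic arc crossing the other, in a color of the other center. Such an intersection is thus a quadruple point with palette $Q(x) \cup Q(y)$.

Let $y, y'$ be transitions of $S(x)$ at distance 1. By Lemma~\ref{lem:swap}, one of them, say $y$, is a quadruple point. Then \eqref{eq:transition} shows that $y'$ is one too and that $Q(x), Q(y), Q(y')$ partition the six colors. So all transitions are quadruple points, and $Q$ alternates between two pairs around each hexagon.

\subsubsection{Finiteness.}
Suppose that $S(x)$ has infinitely many transitions. Then infinitely many of their hexagons give the same partition $\mathcal{Q}$ of the colors into pairs. For a quadruple point $y$ with $Q(y) \in \mathcal{Q}$, let $Z(y)$ be the set of unit vectors $e$ such that $y + e$ is a transition of $S(y)$ with $Q(y+e) \in \mathcal{Q}$. This set is invariant under rotation by $\pi/3$.

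Let $e \in Z(y)$. Each hexagon in $Z(y)$ contains a vector $e' \ne \pm e$ with $Q(y+e') \ne Q(y+e)$. The circles about $y+e$ and $y+e'$ meet transversally at $y+e+e'$, so \eqref{eq:transition} gives $e' \in Z(y+e)$. Hence, $Z(y+e) \supseteq Z(y)$.

By induction, $x + \Lambda$ consists of quadruple points, where $\Lambda$ is the additive group generated by $Z(x)$. This group contains arbitrarily short nonzero vectors together with their rotations by $\pi/3$, so it is dense. This is impossible, because points of the open sets $O_i$ have only one color. Thus, the circle about each quadruple point has finitely many transitions.

\subsubsection{Three arcs.}
Let $y_0, \dots, y_5$ be a hexagon of transitions of $S(x)$, with $Q(y_j) = \{1,2\}$ for even $j$ and $Q(y_j) = \{3,4\}$ for odd $j$. The point $x$ is an isolated transition of each of $S(y_0), S(y_2), S(y_4)$. So each of these circles contains an arc in $C_1$ with endpoint $x$. The initial directions of the three arcs lie on three lines at mutual angles $\pi/3$. Either these unit vectors sum to zero, or one is the sum of the other two. In both cases, one of the lines strictly separates the other two directions.

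That line is tangent at $x$ to $S(y_j)$ for some even $j$, and hence also to $S(y_{j+3})$. The union of the three arcs is therefore a connected subset of $C_1$ that crosses $S(y_{j+3})$. Since $y_{j+3} \in C_1$, this contradicts Lemma~\ref{lem:cross} and completes the proof of Theorem~\ref{thm:six}. \qed

\section{Forbidding a set of distances}

\begin{proof}[Proof of Theorem~\ref{thm:distances}]
We may assume that $D$ is compact. Suppose that six sets $X_1, \dots, X_6$, each avoiding $D$, cover the plane. Put $E = \{v \in \R^2 : |v| \in D\}$. Choose measurable envelopes $A_i$ with $X_i \subseteq A_i \subseteq \overline{X_i}$, so that every measurable subset of $A_i \setminus X_i$ is null. Then $A_i \cap (x + E)$ is null for every $x \in X_i$. Its measure depends continuously on $x$, so it is null for every $x \in A_i$. Integrating in polar coordinates gives
\[
\int_D r\, \mu_r(A_i, A_i)\, dr = 0.
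\]
After deleting a null set from $D$, we can apply Proposition~\ref{prop:open}. We obtain disjoint open sets $O_1, \dots, O_6$ that avoid $D$ and have dense union.

Let $r \in D$ be a density point of $D$. By Theorem~\ref{thm:six}(b), scaled by $r$, some $\overline{O_i}$ contains an arc $J$ of radius $r$ and its center $x$. Let $y \in O_i \setminus \{x\}$ tend to $x$, and put $\delta = |y - x|$. Uniformly over unit vectors $e$,
\[
|x + re - y| = r - e \cdot (y - x) + O(\delta^2).
\]
Hence, the distances from $y$ to $J$ fill a subinterval of $[r - \delta, r + \delta]$ of length at least $c\delta$, where $c > 0$ depends only on $J$. For small $\delta$, the interior of this interval contains some $s \in D$. Then $J$ crosses the circle of radius $s$ about $y$, which contradicts Lemma~\ref{lem:cross} scaled by $s$.
\end{proof}

\end{document}
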